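\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Scalar Curvature Gap]{A Gap Theorem for Minimal Hypersurfaces of Hyperbolic Space with Constant Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper we prove the existence of the first gap in the hyperbolic version of Chern's problem, in every dimension: a minimal hypersurface of $\Hy^{n+1}$ whose second fundamental form has sufficiently small constant length is totally geodesic. Completeness is not needed, and there is no further assumption on the principal curvatures. We also show that on a complete manifold with sectional curvature close to $-1$ the length of a nonzero bounded trace-free Codazzi tensor must oscillate by a definite proportion.
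\end{abstract}
\maketitle

\section{Introduction}\label{Intro}
Minimal hypersurfaces of space forms with constant scalar curvature have been studied for more than fifty years. If $Y^n$ is minimal in a space of constant curvature $c$ and has second fundamental form $B$, then its scalar curvature is $n(n-1)c-|B|^2$, so the question is which constant values $|B|^2$ can take. The basic formula is the identity of Simons \cite{Simons},
\begin{equation}\label{simons}
\tfrac12\Delta|B|^2=|\nabla B|^2+|B|^2\big(nc-|B|^2\big).
\end{equation}
In the unit sphere, \eqref{simons} gives the first gap at once: if $|B|$ is constant, then
\begin{equation}\label{firstgap}
|B|^2=0\qquad\text{or}\qquad |B|^2\geq n.
\end{equation}
The case $|B|^2=n$ was classified by Chern, do Carmo and Kobayashi \cite{CdCK} and by Lawson \cite{Lawson}. Chern conjectured that, for closed hypersurfaces, the possible constants form a discrete set. Peng and Terng \cite{PT} found a second gap above $n$, which has since been widened; see \cite{YC}, \cite{CLWY}.

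Our subject is the corresponding problem in hyperbolic space, where it is conjectured that a complete minimal hypersurface of $\Hy^{n+1}$ with constant scalar curvature is totally geodesic \cite{CLW4}, \cite{CLW5}. Here \eqref{simons} only says that $|\nabla B|^2=|B|^2(n+|B|^2)$, and this excludes no value of $|B|$. Smallness of $B$ alone is no obstruction either, as one sees from Anderson's solutions \cite{Anderson} of the asymptotic Plateau problem for boundaries close to a round sphere. For $n=2$ the conjecture is classical, because a nonzero holomorphic quadratic differential of constant length makes the metric flat. For $n=3$, Cheng and Peng \cite{CP} proved that $|B|^2\leq 21/29$, and the remaining small values were recently excluded by Cheng, Li and Wei \cite{CLW4}. For $n=4$ the conjecture is known when the Gauss--Kronecker curvature vanishes, by Cui and Zhang \cite{CZ}, and when $\tr B^3$ is constant, by Cheng, Li and Wei \cite{CLW5}. For $n\geq4$, Chen and Li \cite{CL} proved local rigidity when there are at most three distinct principal curvatures. To our knowledge, without an extra hypothesis of this kind no analogue of \eqref{firstgap} was known for any $n\geq 4$.

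We prove that such a gap exists in every dimension. Below, $H=\frac1n\tr B$ and $\mathring B$ is the trace-free part of $B$.

\begin{theorem}[\textbf{First Gap in Hyperbolic Space}]\label{1.1}
For every $n\geq3$ there is a constant $\delta=\delta(n)>0$ with the following property. Let $Y^n$ be an immersed hypersurface of $\Hy^{n+1}$, not necessarily complete, with constant mean curvature $H\in(-1,1)$ and constant scalar curvature. If
\begin{equation}\label{gap}
|\mathring B|^2\leq\delta\,(1-H^2)^2,
\end{equation}
then $Y$ is totally umbilic. In particular, a minimal hypersurface of $\Hy^{n+1}$ with constant scalar curvature either is totally geodesic or has $|B|^2>\delta$.
\end{theorem}

In the complete case there is an intrinsic statement, in which the length is only assumed to be nearly constant.

\begin{theorem}[\textbf{Oscillation of Codazzi Tensors}]\label{1.2}
For every $n\geq3$ there is a constant $\epsilon=\epsilon(n)\in(0,1)$ with the following property. Let $(Y^n,h)$ be a complete connected Riemannian manifold with sectional curvatures in $[-1-\epsilon,-1+\epsilon]$, and let $T$ be a bounded trace-free Codazzi tensor on $Y$. Then either
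\begin{enumerate}
\item $T\equiv0$, or
\item $\inf_Y|T|<(1-\epsilon)\sup_Y|T|$.
\end{enumerate}
This applies to $T=B$ on any complete minimal hypersurface of $\Hy^{n+1}$ with $|B|^2\leq\epsilon$.
\end{theorem}

\begin{remark}
Theorem \ref{1.1} does not prove the whole conjecture: for $n\geq4$ the range $|B|^2>\delta$ remains open. The constants $\delta$ and $\epsilon$ come from compactness arguments and are not explicit.
\end{remark}

Both theorems are reduced to a linear problem on $\Hy^n$. We solve it by continuing an eigenfunction to complex points and comparing the growth of its square with the growth that an eigenfunction can have. This idea comes from the study of products of automorphic functions by Sarnak \cite{Sarnak} and Bernstein--Reznikov \cite{BR}, and most directly from Reznikov's non-vanishing argument \cite{Reznikov}. In our situation there is no compact quotient, the eigenfunction is unbounded, and the hypothesis concerns its Hessian. We therefore prove all the growth estimates that we need.

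The plan of the paper is as follows. Section \ref{Prelim} fixes notation and collects facts about Codazzi tensors, harmonic polynomials and eigenfunctions on $\Hy^n$. In Section \ref{Main} we state two intermediate results, Theorems \ref{3.1} and \ref{3.2}, and deduce the main theorems from them. Section \ref{Proof31}, which contains the main argument, proves Theorem \ref{3.1}, and Section \ref{Proof32} proves Theorem \ref{3.2}. Section \ref{Remarks} gives two further consequences and some questions.

\section{Preliminaries}\label{Prelim}
Throughout, $n\geq3$. From now on $c$ and $C$ denote positive constants depending only on $n$, and $P\asymp Q$ means $cQ\leq P\leq CQ$. We write $(s)_k=s(s+1)\cdots(s+k-1)$. The Kulkarni--Nomizu product $\wedge$ is normalized so that a metric $h$ of sectional curvature $1$ has $\Rm=\frac12h\wedge h$.

A symmetric $2$-tensor $T$ is a Codazzi tensor if $\nabla T$ is totally symmetric. If $T$ is also trace-free, then all traces of $\nabla T$ vanish, and commuting derivatives gives
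\begin{equation}\label{lapT}
\Delta T=\Rm*T,
\end{equation}
where $*$ stands for a universal linear combination of contractions. On $\Hy^n$ this reads $\Delta T=-nT$.

We use the hyperboloid model
\[
\Hy^n=\{x=(x_0,y)\in\R^{n,1}:\ \langle x,x\rangle=-x_0^2+|y|^2=-1,\ x_0>0\},
\]
with metric $g$, base point $o=(1,0)$ and global coordinates $y\in\R^n$. If $r$ is the distance to $o$, then $|y|=\sinh r$. The flat connection of $\R^{n,1}$ satisfies $D_XZ=\nabla_XZ+\langle X,Z\rangle x$ on tangent fields, so $\Delta x=nx$. With $E=\sum y_j\partial_j$,
\begin{equation}\label{lap}
\Delta=\sum_j\partial_j^2+E(E+n-1).
\end{equation}

Codazzi tensors on a space form have potentials \cite{Ferus}, and we recall the construction. Let $T$ be a trace-free Codazzi tensor on $\Hy^n$, regarded as an endomorphism. The $\R^{n,1}$-valued $1$-form $X\mapsto TX$ is closed. So we may define $a\colon\Hy^n\to\R^{n,1}$ and $u\colon\Hy^n\to\R$ by
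\begin{equation}\label{potential}
da=T,\qquad a(o)=0,\qquad u=\langle a,x\rangle.
\end{equation}
Since $\langle da,x\rangle=0$, we have $du=\langle a,dx\rangle$, that is, $a=\nabla u-ux$. Differentiating this, and using $\Delta a=\dv T+(\tr T)x$, we get
\begin{equation}\label{hess}
T=\nabla^2u-ug,\qquad \Delta u=nu,\qquad \Delta a=0.
\end{equation}
The same construction applies when $T$ is only a formal power series at $o$.

Next let $\mathcal H_k$ be the space of real harmonic polynomials on $\R^n$ that are homogeneous of degree $k$. Its dimension satisfies $d_k\asymp k^{n-2}$ for $k\geq1$. We identify $p\in\mathcal H_k$ with the trace-free symmetric tensor for which $p(y)=p(y,\dots,y)$, and write $|p|$ for the tensor norm. For a unit vector $\theta$, let $(\theta^k)_0$ be the trace-free part of $\theta^{\otimes k}$, and put $\kappa_k=|(\theta^k)_0|^2$. Set
\[
\N=\{\zeta=e+ie':\ e,e'\in\R^n\text{ orthonormal}\}.
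\]
Every $\zeta\in\N$ is null, meaning that $\sum\zeta_j^2=0$. Let $\|\cdot\|_S$ and $\|\cdot\|_\N$ be the $L^2$ norms for the $O(n)$-invariant probability measures on $S^{n-1}$ and $\N$. By Schur's lemma both are multiples of $|p|$ on $\mathcal H_k$. For an orthonormal basis $\{p_j\}$ we have $\sum p_j(\theta)^2=\kappa_k$ and, because $\zeta^{\otimes k}$ is trace-free, $\sum|p_j(\zeta)|^2=2^k$. Hence
\begin{equation}\label{norms}
\|p\|_S^2=\frac{\kappa_k}{d_k}|p|^2,\qquad \|p\|_\N^2=\frac{2^k}{d_k}|p|^2,\qquad \sup_\N|p(\zeta)|^2\leq d_k\|p\|_\N^2.
\end{equation}
The integrals of $p(y)^2$ and $|y|^{2k}$ against the standard Gaussian measure are $k!\,|p|^2$ and $2^k(n/2)_k$. Therefore, for $k\geq1$,
\begin{equation}\label{compare}
\frac{\kappa_k}{d_k}=\frac{k!}{2^k(n/2)_k}\asymp2^{-k}k^{1-n/2},\qquad \|p\|_\N^2\asymp4^kk^{1-n/2}\|p\|_S^2.
\end{equation}
The maps $\zeta\mapsto e^{is}\zeta$ commute with $O(n)$, so they preserve the measure on $\N$. Thus homogeneous polynomials of different degrees are orthogonal in $L^2(\N)$.

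Let $f$ be a smooth function near $o$, or a formal power series in $y$. We denote by $f_k\in\mathcal H_k$ the harmonic polynomial that is congruent modulo $|y|^2$ to the term of degree $k$ in the Taylor series of $f$. As the polynomial $|y|^2$ vanishes on $\N$,
\begin{equation}\label{product}
(f\tilde f)_k=\sum_{i+j=k}f_i\,\tilde f_j\qquad\text{on }\N.
\end{equation}
Normal coordinates at $o$ agree with $y$ modulo $|y|^2$. It follows that $k!f_k$ is the trace-free symmetric part of $\nabla^kf$ at $o$.

Finally, consider the equation $\Delta f=nf$. Write a formal series as $f=\sum_{k,j}|y|^{2j}p_{k,j}$ with $p_{k,j}\in\mathcal H_k$. By \eqref{lap} the equation is equivalent to
\begin{equation}\label{recursion}
p_{k,j+1}=-\frac{(k+2j-1)(k+2j+n)}{(2j+2)(2k+2j+n)}\,p_{k,j}.
\end{equation}
So the formal solutions are exactly the series
\begin{equation}\label{solutions}
f=\sum_{k\geq0}F_k(|y|^2)f_k(y),\qquad F_k(t)={}_2F_1\Big(\frac{k-1}2,\frac{k+n}2;k+\frac n2;-t\Big),
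\end{equation}
in which the $f_k\in\mathcal H_k$ are arbitrary. Each $F_k$ is analytic for $t>-1$, so each summand is an analytic solution on all of $\Hy^n$.

\begin{lemma}\label{radial}
For $k\geq1$ and complex $t$ with $|t|<1$,
\begin{equation}\label{Fupper}
|F_k(t)|\leq(1-|t|)^{-k/2}.
\end{equation}
For $\rho\geq k\geq4$,
\begin{equation}\label{Flower}
\rho^kF_k(\rho^2)\geq c\,2^kk^{-n/2}\rho.
\end{equation}
\end{lemma}
\begin{proof}
The factor in \eqref{recursion} has absolute value at most $(k+2j)/(2j+2)$, which is the ratio of consecutive Taylor coefficients of $(1-t)^{-k/2}$. This gives \eqref{Fupper}. For \eqref{Flower} we use Euler's integral
\[
F_k(\rho^2)=\frac{\Gamma(k+\frac n2)}{\Gamma(\frac{k+n}2)\Gamma(\frac k2)}\int_0^1s^{\frac{k+n}2-1}(1-s)^{\frac k2-1}(1+\rho^2s)^{-\frac{k-1}2}\,ds.
\]
By Stirling's formula the factor in front is $\asymp2^kk^{1/2}$. For $1/k\leq s\leq2/k$ we have $(1-s)^{k/2-1}\geq1/4$ and $1+\rho^2s\leq(1+1/k)\rho^2s$. On this interval the integrand is therefore at least $c\rho^{1-k}s^{(n-1)/2}$. So the integral is at least $c\rho^{1-k}k^{-(n+1)/2}$.
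\end{proof}

\section{Proof of Main Results}\label{Main}
The first intermediate result solves the linearized problem. We state it for formal power series because this is what removes the completeness assumption from Theorem \ref{1.1}.

\begin{theorem}\label{3.1}
There is no trace-free Codazzi tensor $T$ on $\Hy^n$ with $|T|^2\equiv1$. These equations do not even have a formal power series solution at a point.
\end{theorem}

The second supplies the compactness needed to pass to the linearized problem.

\begin{theorem}\label{3.2}
Let $(Y^n,h)$ be a Riemannian manifold, not necessarily complete, and let $T$ be a trace-free Codazzi tensor on $Y$ with $|T|\equiv1$. Suppose that
\begin{equation}\label{model}
\Rm=-\tfrac12\,h\wedge h+\alpha\,h\wedge T+\beta\,T\wedge T
\end{equation}
for constants $\alpha,\beta\in[-1,1]$. Then for each $k$ there is a constant $C_k$, depending only on $n$ and $k$, such that $|\nabla^kT|\leq C_k$ on $Y$.
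\end{theorem}

Together they give the following.

\begin{claim}\label{3.3}
There is $\eta=\eta(n)\in(0,1)$ such that $\max(|\alpha|,|\beta|)>\eta$ for every nonempty $(Y,h,T)$ as in Theorem \ref{3.2}.
\end{claim}
\begin{proof}
Otherwise there are examples $(Y_j,h_j,T_j)$ with $\alpha_j,\beta_j\to0$. Choose a point of each $Y_j$ and normal coordinates there. The Taylor coefficients of $h_j$ are universal polynomials in the components of the tensors $\nabla^k\Rm$ at the origin. Those of $T_j$ are universal polynomials in these and the components of the $\nabla^kT_j$. By \eqref{model} and Theorem \ref{3.2}, each Taylor coefficient of $h_j$ converges to that of the hyperbolic metric, and each Taylor coefficient of $T_j$ stays bounded. Along a diagonal subsequence the Taylor series of $T_j$ converges, coefficient by coefficient, to a formal series $T$.

Each Taylor coefficient of the trace condition, the Codazzi equation and the equation $|T_j|^2=1$ is a polynomial relation among finitely many Taylor coefficients of $h_j$ and $T_j$. So $T$ satisfies all three equations for the hyperbolic metric. This contradicts Theorem \ref{3.1}.
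\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Take $\delta=\eta^2$. We work on an open subset of $Y$ with a unit normal, and write $h$ for the induced metric. By the Gauss equation $\sigma=|\mathring B|$ is constant. Suppose that $\sigma>0$. Then $T=\mathring B/\sigma$ is a trace-free Codazzi tensor of length one, and
\[
\Rm=-\tfrac12\,h\wedge h+\tfrac12\,B\wedge B=-\frac{1-H^2}2\,h\wedge h+H\sigma\,h\wedge T+\frac{\sigma^2}2\,T\wedge T.
\]
Multiply both $h$ and $T$ by $1-H^2$. The new tensor still has length one, and \eqref{model} holds with
\[
\alpha=\frac{H\sigma}{1-H^2},\qquad\beta=\frac{\sigma^2}{2(1-H^2)}.
\]
By \eqref{gap} we have $|\alpha|,|\beta|\leq\eta$, contrary to Claim \ref{3.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
If the theorem fails, then for each $j\geq2$ there is a complete $(Y_j,h_j)$ with sectional curvatures within $1/j$ of $-1$, carrying a trace-free Codazzi tensor with $1-1/j\leq|T_j|\leq1$. Passing to universal covers, we may assume that the injectivity radii are infinite. A sequence of complete pointed manifolds with uniformly bounded curvature and a uniform positive lower bound on the injectivity radius has a subsequence converging in the pointed $C^{1,\gamma}$ topology, for $0<\gamma<1$ \cite[Chapter 11]{Petersen}. By Rauch's comparison theorem the limit here is $\Hy^n$. We may thus regard $h_j$ and $T_j$ as defined on domains exhausting $\Hy^n$, with $h_j\to g$ in $C^1_{loc}$.

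For a cutoff function $\chi$, pair \eqref{lapT} with $\chi^2T_j$ and integrate by parts with respect to $h_j$. This gives
\[
\int\chi^2|\nabla T_j|^2\leq C\int\big(\chi^2+|d\chi|^2\big).
\]
So a subsequence of $T_j$ converges weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$. The limit $T$ is trace-free, satisfies the Codazzi equation of $g$ weakly, and has length one almost everywhere. It solves $\Delta T=-nT$ in the sense of distributions, and is therefore smooth. This contradicts Theorem \ref{3.1}. The last assertion of the theorem follows from the Gauss equation.
\end{proof}

\section{Proof of Theorem 3.1}\label{Proof31}
\subsection{Outline of Approach}
Suppose that $T$ exists, and let $u$ be its potential. We use the condition $|T|=1$ in two ways. First, it determines the norm of every harmonic Taylor coefficient $u_k$. This shows that a formal solution is a global one, and it tells us how fast $u$ blows up along the complex null cone at $o$. Second, it allows us to express $d(u^2)$ through a vector-valued function $V$ that solves the same linear equation as $u$, up to an explicit term. The leading terms of $V$ at infinity cancel, and the resulting bound limits how fast $u^2$ can blow up along the null cone. The two rates are incompatible with the Cauchy--Schwarz inequality.

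\subsection{Proof}
Let $T$ be a formal solution at $o$, and define $a$ and $u$ by \eqref{potential}. Since $a(o)=0$, we have $u_0=u_1=0$. The induction in the next lemma is analogous to the one used for minimal surfaces of constant curvature; compare \cite{Bryant}.

\begin{lemma}\label{exact}
For $k\geq2$,
\begin{equation}\label{uk}
|u_k|^2=\frac{\kappa_k}{\kappa_2}\,\frac{(k-2)!\,(k+n-1)!}{(n+1)!\,(k!)^2}.
\end{equation}
In particular $|u_k|\leq C$, and
\begin{equation}\label{ugrowth}
\|u_k\|_\N^2\asymp k^{n/2-2}.
\end{equation}
\end{lemma}
\begin{proof}
Consider first an arbitrary solution of $\Delta f=nf$. Let $\tau_k$ be the trace-free symmetric part of the tensor field $\nabla^kf$, and define a $1$-form by
\[
J_k(X)=\langle\tau_{k+1}(X,\,\cdot\,),\tau_k\rangle.
\]
By \eqref{solutions}, the value of $\nabla\tau_k$ at $o$ is an $O(n)$-equivariant linear function of $\tau_0(o),\dots,\tau_{k+1}(o)$. These tensors are symmetric and trace-free. By Weyl's theorem that orthogonal invariants are generated by contractions \cite{Weyl}, $\nabla\tau_k$ is a universal linear combination of the tensors obtained by permuting the indices of $g^{\otimes m}\otimes\tau_{k+1-2m}$, $m\geq0$. Since $\Hy^n$ is homogeneous, the same formula holds at every point. It also holds for formal solutions, because every finite jet of a formal solution is the jet of a partial sum of \eqref{solutions}.

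The trace-free symmetric part of $\nabla\tau_k$ is $\tau_{k+1}$, so the term with $m=0$ is exactly $\tau_{k+1}$. When we pair $\nabla_X\tau_k$ with $\tau_k$, any term in which a factor $g$ occupies two of the contracted slots disappears. The only terms left have $m=0$, or have $m=1$ with $X$ inserted in $g$. Thus, for some constants $\gamma_k$,
\begin{equation}\label{grad}
\tfrac12\,d|\tau_k|^2=J_k+\gamma_kJ_{k-1}.
\end{equation}
Also $\dv\tau_{k+1}$ is symmetric and trace-free, so it equals $-\lambda_k\tau_k$ for a constant $\lambda_k$. Hence
\begin{equation}\label{div}
\dv J_k=|\tau_{k+1}|^2-\lambda_k|\tau_k|^2.
\end{equation}

We compute $\lambda_k$ from one example. The function $\ell=x_0-y_1$ satisfies $\nabla^2\ell=\ell g$ and $|\nabla\ell|=\ell$. So $\nu=-\nabla\log\ell$ is a unit vector field with $\dv\nu=1-n$, and $f=\ell^{-n}$ satisfies $\nabla f=nf\nu$ and $\Delta f=nf$. Terms containing $\nabla^2\ell$ do not contribute to trace-free parts, so
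\[
\tau_k=(n)_k\,f\,(\nu^k)_0,\qquad J_k=(n)_k(n)_{k+1}\,\kappa_{k+1}\,f^2\langle\nu,\cdot\,\rangle.
\]
Since $\dv(f^2\nu)=(n+1)f^2$, dividing \eqref{div} by $(n)_k^2f^2$ gives
\[
(n+1)(n+k)\kappa_{k+1}=(n+k)^2\kappa_{k+1}-\lambda_k\kappa_k,
\]
that is,
\begin{equation}\label{lambda}
\lambda_k=(k-1)(k+n)\frac{\kappa_{k+1}}{\kappa_k}.
\end{equation}

Now take $f=u$. Then $\tau_2=T$, and $\nabla T=\tau_3$ because $\nabla T$ is symmetric and trace-free. So $J_2=\frac12d|T|^2=0$. Suppose that $|\tau_k|^2$ is constant and $J_k=0$. By \eqref{div}, $|\tau_{k+1}|^2=\lambda_k|\tau_k|^2$ is constant, and then $J_{k+1}=0$ by \eqref{grad}. By induction $|\tau_k|^2=\lambda_2\cdots\lambda_{k-1}$ for all $k\geq2$. As $\tau_k(o)=k!\,u_k$, this is \eqref{uk}. It follows that $|u_k|^2\asymp\kappa_kk^{n-3}$, and the other two assertions come from \eqref{norms} and \eqref{compare}.
\end{proof}

\begin{lemma}\label{global}
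The series $T$ is the Taylor series of an analytic trace-free Codazzi tensor of length one defined on all of $\Hy^n$.
\end{lemma}
\begin{proof}
Let $y\in\mathbb C^n$ have Hermitian norm less than $1/2$. By \eqref{Fupper} and the bound $|u_k|\leq C$,
\[
\Big|F_k\Big(\sum y_j^2\Big)u_k(y)\Big|\leq C\,(3/4)^{-k/2}\,2^{-k}=C\,3^{-k/2}.
\]
So the series \eqref{solutions} for $u$ converges to a holomorphic function on this ball. Thus $T=\nabla^2u-ug$ is analytic on the geodesic ball of radius $r_0=\sinh^{-1}(1/2)$ about $o$, and it satisfies the equations there by the identity theorem. The radius $r_0$ is the same for all solutions, and any point of $\Hy^n$ can be used in place of $o$. Therefore $T$ can be continued analytically along every path. Since $\Hy^n$ is simply connected, the lemma follows from the monodromy theorem.
\end{proof}

From now on $T$, $a$ and $u$ are defined on all of $\Hy^n$. We introduce the $\R^{n,1}$-valued function
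\begin{equation}\label{V}
V=\langle a,a\rangle\,x-2u\,a,
\end{equation}
with components $V^0,V^1,\dots,V^n$.

\begin{lemma}\label{Vlemma}
The function $V$ satisfies
\begin{align}
d(u^2)&=-\langle V,dx\rangle,\label{V1}\\
\Delta V&=nV+2x,\label{V2}\\
|V^j|&\leq C(1+r)^2e^r\qquad(0\leq j\leq n).\label{V3}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{V1} follows from $\langle x,dx\rangle=0$ and $\langle a,dx\rangle=du$. Put $\varphi=\langle a,a\rangle$. By \eqref{potential} and \eqref{hess} we have $\nabla\varphi=2T\nabla u$ and $\Delta\varphi=2|T|^2=2$. Therefore
\[
\Delta(\varphi x)=2x+n\varphi x+4T\nabla u,\qquad\Delta(ua)=nua+2T\nabla u,
\]
and \eqref{V2} follows.

For \eqref{V3}, fix $\theta\in S^{n-1}$ and let $N_\pm=(1,\pm\theta)$. These vectors are null and $\langle N_+,N_-\rangle=-2$. The geodesic from $o$ in the direction $\theta$ and its velocity are
\[
x=\tfrac12\big(e^rN_++e^{-r}N_-\big),\qquad x'=\tfrac12\big(e^rN_+-e^{-r}N_-\big).
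\]
Along it write $a=a_+N_++a_-N_-+a_\perp$, with $a_\perp$ orthogonal to $N_\pm$. We have $a'=Tx'=\mu x'+X$, where $X$ is orthogonal to $N_\pm$ and $|\mu|,|X|\leq1$. Integrating from $r=0$ gives
\[
|a_+|\leq\tfrac12e^r,\qquad|a_-|\leq\tfrac12,\qquad|a_\perp|\leq r.
\]
Moreover,
\[
\varphi=-4a_+a_-+|a_\perp|^2,\qquad u=-e^{-r}a_+-e^ra_-.
\]
When these are substituted in \eqref{V}, the terms $e^ra_+a_-N_+$, which may be of order $e^{2r}$, cancel. What remains is
\[
V=\Big(\tfrac12e^r|a_\perp|^2+2e^{-r}a_+^2\Big)N_++\Big(\tfrac12e^{-r}|a_\perp|^2+2e^ra_-^2\Big)N_--2u\,a_\perp.
\]
Each term is bounded by $C(1+r)^2e^r$.
\end{proof}

We now turn this bound at infinity into a bound on the Taylor coefficients of $w=u^2$ at $o$.

\begin{claim}\label{wclaim}
For every integer $K\geq4$,
\begin{equation}\label{wgrowth}
\sum_{k\leq K}\|w_k\|_\N^2\leq CK^{n/2-1}(\log K)^4.
\end{equation}
\end{claim}
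\begin{proof}
Fix $1\leq j\leq n$ and $k\geq2$. Let $\Pi_k$ be the projection onto spherical harmonics of degree $k$ on each sphere about $o$. It is given by averaging over $O(n)$ against a character, so it preserves smoothness and commutes with $\Delta$. Since $\Pi_ky_j=0$, equation \eqref{V2} shows that $\Pi_kV^j$ solves $\Delta f=nf$. In particular it is analytic. Its only nonzero harmonic Taylor coefficient, if any, is $(V^j)_k$. By \eqref{solutions},
\[
\Pi_kV^j=F_k(|y|^2)\,(V^j)_k(y)\qquad\text{on }\Hy^n.
\]
Apply Bessel's inequality on the sphere $|y|=K$. By \eqref{V3},
\[
\sum_{k=4}^K\big(K^kF_k(K^2)\big)^2\,\|(V^j)_k\|_S^2\leq CK^2(\log K)^4.
\]
Using \eqref{Flower} with $\rho=K$, and then \eqref{compare}, we obtain
\begin{equation}\label{Vsum}
\sum_{k=4}^Kk^{-n/2-1}\|(V^j)_k\|_\N^2\leq C\sum_{k=4}^K4^kk^{-n}\|(V^j)_k\|_S^2\leq C(\log K)^4.
\end{equation}
Now evaluate \eqref{V1} on the vector field $E$. Since $Ex_0=|y|^2/x_0$, we get
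\[
Ew=\frac{V^0}{x_0}\,|y|^2-\sum_{j=1}^ny_jV^j.
\]
The first term on the right is a multiple of $|y|^2$. Hence for $\zeta\in\N$,
\[
k\,w_k(\zeta)=-\sum_{j=1}^n\zeta_j\,(V^j)_{k-1}(\zeta),\qquad\text{and so}\qquad k^2\|w_k\|_\N^2\leq2\sum_{j=1}^n\|(V^j)_{k-1}\|_\N^2.
\]
Together with \eqref{Vsum} this gives
\[
\sum_{k=5}^Kk^{1-n/2}\|w_k\|_\N^2\leq C(\log K)^4.
\]
Here $k^{1-n/2}\geq K^{1-n/2}$. Also $w_k=0$ for $k<4$, and $w_4=u_2^2$ is bounded by $C$ on $\N$. This proves \eqref{wgrowth}.
\end{proof}

For $0<t<1$ set $U_t=\sum_kt^ku_k$. By \eqref{ugrowth} and \eqref{norms}, the supremum of $|u_k(\zeta)|$ over $\N$ grows at most polynomially in $k$. So the series converges absolutely and uniformly on $\N$, and \eqref{product} gives $U_t^2=\sum_kt^kw_k$ there. By orthogonality and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big(\sum_kt^{2k}\|u_k\|_\N^2\Big)^2=\Big(\int_\N|U_t|^2\Big)^2\leq\int_\N|U_t|^4=\sum_kt^{2k}\|w_k\|_\N^2.
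\end{equation}
Choose $t^2=1-1/K$ with $K\geq4$. Then $t^{2k}\geq1/4$ for $k\leq K$, so \eqref{ugrowth} shows that the left side of \eqref{CS} is at least $cK^{n-2}$. By Claim \ref{wclaim}, the partial sums $W_m=\sum_{k\leq m}\|w_k\|_\N^2$ satisfy $W_m\leq Cm^{n/2-3/4}$. Summing by parts, the right side of \eqref{CS} equals
\[
(1-t^2)\sum_mW_mt^{2m}\leq\frac CK\sum_mm^{n/2-3/4}e^{-m/K}\leq CK^{n/2-3/4}.
\]
Thus $K^{n-2}\leq CK^{n/2-3/4}$ for all $K\geq4$. This is false for large $K$, because $n\geq3$. Theorem \ref{3.1} is proved.\qed

\subsection{Proof Summary}
Lemma \ref{exact} showed that $\int_\N|U_t|^2$ grows like $(1-t)^{-(n-2)/2}$. Lemma \ref{Vlemma} and Claim \ref{wclaim} showed that $\int_\N|U_t|^4$ grows no faster than this, apart from logarithms. On a probability space the second integral is at least the square of the first, and this gave the contradiction.

\section{Proof of Theorem 3.2}\label{Proof32}
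\subsection{Outline of Approach}
When $|B|$ is constant, Simons' identity expresses $|\nabla B|^2$ in terms of $B$, and the identity of Peng and Terng \cite{PT} expresses $|\nabla^2B|^2$ in terms of $B$ and $\nabla B$. We continue this procedure to all orders, keeping track only of the highest derivative that occurs. Bounds of all orders are also used in \cite{CLW4} for complete hypersurfaces of $\Hy^4$.

\subsection{Proof}
Let $\mathcal P_k$ be the class of universal expressions formed from $h$ and $T,\nabla T,\dots,\nabla^kT$ by tensor products, contractions and linear combinations, with coefficients polynomial in $\alpha$ and $\beta$. By \eqref{model}, $\nabla^j\Rm\in\mathcal P_j$. Differentiating \eqref{lapT} and commuting derivatives gives
\begin{equation}\label{commute}
\Delta\nabla^kT=\sum_{j=0}^k\nabla^j\Rm*\nabla^{k-j}T\in\mathcal P_k.
\end{equation}
It follows that $\Delta$ maps $\mathcal P_k$ into $\mathcal P_{k+1}$. Indeed, when $\Delta$ acts on a product, either the two derivatives fall on different factors, or they fall on the same factor and \eqref{commute} applies.

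We claim that for every $k\geq1$,
\begin{equation}\label{tower}
|\nabla^kT|^2=Q_{k-1}\qquad\text{for some }Q_{k-1}\in\mathcal P_{k-1}.
\end{equation}
Since $\Delta|T|^2=0$, we have $|\nabla T|^2=-\langle T,\Delta T\rangle$, which is the case $k=1$. If \eqref{tower} holds for $k$, taking its Laplacian gives
\[
|\nabla^{k+1}T|^2=\tfrac12\Delta Q_{k-1}-\langle\nabla^kT,\Delta\nabla^kT\rangle,
\]
and the right side lies in $\mathcal P_k$. This proves \eqref{tower}. As $|T|=1$ and $|\alpha|,|\beta|\leq1$, the pointwise bounds $|\nabla^kT|\leq C_k$ now follow by induction on $k$.\qed

\section{Final Remarks}\label{Remarks}
Claim \ref{3.3} gives a gap in two other settings, with the same constant $\delta=\eta^2$. For a spacelike hypersurface of anti-de Sitter space the Gauss equation is $\Rm=-\frac12h\wedge h-\frac12B\wedge B$. Rescaling by $1+H^2$, as in the proof of Theorem \ref{1.1}, shows that such a hypersurface is totally umbilic if its mean and scalar curvatures are constant and $|\mathring B|^2\leq\delta(1+H^2)$. On a locally conformally flat manifold with scalar curvature $-n(n-1)$, the trace-free Ricci tensor $Z$ is Codazzi and $\Rm=-\frac12h\wedge h+\frac1{n-2}h\wedge Z$. So the metric is hyperbolic if $|Z|^2$ is constant and at most $(n-2)^2\delta$.

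It would be useful to have an explicit value of $\delta(n)$. In dimension three the conjecture was proved by first bounding $|B|^2$ from above \cite{CP} and then excluding small values \cite{CLW4}. An effective form of Theorem \ref{1.1} could serve as the second step of such a program in higher dimensions. Our argument gives no information about large values, since it depends on linearizing at a totally geodesic hypersurface.

One may also ask for a gap in higher codimension. The potential then has several components, and $u^2$ is replaced by the sum of their squares. Such a sum can be small at complex points where the components are large, so \eqref{CS} has no direct analogue.

\end{document}
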